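\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\sP}{\mathscr P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A first order proof of hidden monotonicity]{A first order proof of hidden
monotonicity for mean field games and master equations}
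\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bansil and M\'esz\'aros showed that a Hamiltonian with a sufficiently positive mixed
derivative $\pa_{xp}H$ becomes displacement monotone after a linear canonical
transformation. We prove their theorem, with the same constants, by one application of the
mean value theorem in $\R^{2d}$: once the measure is frozen, the quantity to be estimated
is a difference of two squares. No second order monotonicity criterion is used. We also
prove the resulting global well-posedness of the master equation directly, for
sufficiently smooth data and arbitrary noise intensities. An example shows that two
derivatives of the data do not always suffice for this last conclusion.
\end{abstract}

\maketitle

\section{Introduction}

Mean field games, which originate in the works of Lasry--Lions \cite{LL} and
Huang--Malham\'e--Caines \cite{HMC}, describe Nash equilibria in large populations of small
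agents. The value of the game for an agent at $x\in\R^d$, when the population has law
$\mu\in\sP_2(\R^d)$, is expected to solve Lions' \emph{master equation}. See
\cite{CD1,CD2,CDLL} for the general theory.

The data are a Hamiltonian $H:\R^d\times\sP_2(\R^d)\times\R^d\to\R$, a final cost
$G:\R^d\times\sP_2(\R^d)\to\R$, a horizon $T>0$ and noise intensities $\beta,\beta_0\in\R$.
The equation for $V=V(t,x,\mu)$ is
\begin{equation}\label{eq:master}
\left\{
\begin{aligned}
&-\pa_tV+H(x,\mu,\pa_xV)
+\int\pa_\mu V(t,x,\mu,y)\cdot\pa_pH\big(y,\mu,\pa_xV(t,y,\mu)\big)\dd\mu(y)=\cD V,\\
&\ V(T,\cdot,\cdot)=G,
\end{aligned}
\right.
\end{equation}
where the idiosyncratic and common noises are collected in
\begin{align*}
\cD V:={}&\frac{\beta^2+\beta_0^2}{2}\Big(\tr\pa_{xx}V
+\int\tr\pa_{y\mu}V(t,x,\mu,y)\dd\mu(y)\Big)\\
&+\beta_0^2\int\tr\pa_{x\mu}V(t,x,\mu,y)\dd\mu(y)
+\frac{\beta_0^2}{2}\iint\tr\pa_{\mu\mu}V(t,x,\mu,y,y')\dd\mu(y)\dd\mu(y').
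\end{align*}

\medskip

{\bf Earlier work on displacement monotonicity.}
Classical solutions of \eqref{eq:master} may break down in finite time, and displacement
monotonicity is one of the conditions that prevent this. It appears under another name in
\cite{Ahu}. For non-separable Hamiltonians it was introduced in \cite{GMMZ}, as an
inequality between second order derivatives. The weaker first order form used here comes
from \cite{MM}, and the corresponding theory for degenerate master equations from
\cite{BMM}. Semi-monotone and anti-monotone data were studied in \cite{MZ1,MZ2}.

Bansil and M\'esz\'aros \cite{BM} related these regimes to each other through the
transformation
\begin{equation}\label{eq:transf}
H_\alpha(x,\mu,p):=H(x,\mu,p-\alpha x),\qquad
G_\alpha(x,\mu):=G(x,\mu)+\frac\alpha2|x|^2,
\end{equation}
which preserves the solvability of \eqref{eq:master} but can create displacement
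monotonicity. A related use of discount factors is made in \cite{CDLM}.

\medskip

{\bf Our contributions.}
We give a simpler proof of the main theorem of \cite{BM}. Here is an informal version. The
precise statements are Theorem \ref{thm:main}, which is the main theorem itself, and
Theorem \ref{thm:wp}.

\begin{thm}[Bansil--M\'esz\'aros]\label{thm:informal}
Let $H$ be strongly convex in $p$, with bounded second order derivatives, and let the
symmetric part of $\pa_{xp}H$ dominate the other second order derivatives in the sense of
\eqref{eq:hyp}. Then $H_\alpha$ is displacement monotone for every $\alpha$ in an explicit
interval.

If $G_\alpha$ is displacement monotone for one such $\alpha$, then \eqref{eq:master} is
equivalent to a master equation with displacement monotone data. For sufficiently smooth
data it is globally well-posed.
\end{thm}

\begin{cor}[cf.\ \cite{BM}]\label{cor:reg}
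Let $H,G$ satisfy Assumptions \ref{as:H} and \ref{as:smooth}. For all $\lambda$ above a
threshold independent of $T,\beta,\beta_0$, the master equation with data
$(H+\lambda\,x\cdot p,\,G)$ is globally well-posed.
\end{cor}

The proof of the monotonicity in \cite{BM} has three stages. It starts from
\cite[Lemma 2.7]{MM}, by which the second order condition of \cite{GMMZ} implies the first
order one. That lemma interpolates $x$, $p$ and $\mu$ simultaneously and completes a square
involving $(\pa_{pp}H)^{\pm1/2}$ and a nonlocal operator. Next, four blocks of second
derivatives of $H_\alpha$ are computed, to express the second order condition in terms of
$H$. Finally, the resulting quadratic form on $L^2_\mu$ is estimated.

We avoid the second order condition altogether by moving $(x,p)$ and $\mu$ one at a time.
With $\mu$ frozen, the integrand in the definition of monotonicity is
\[
S(u+v)\cdot(u-v)=Su\cdot u-Sv\cdot v,
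\]
where $S$ is a Hessian matrix of the \emph{original} Hamiltonian. Changing $\mu$ then costs
only a Lipschitz error. This is the whole argument. It uses no auxiliary lemma, no matrix
square root and no second derivative of $H_\alpha$.

The ingredients have precedents. The identity above is the mechanism behind Rockafellar's
monotone operator of a concave-convex function \cite{Roc}, and the same cancellation occurs
inside the proof of \cite[Lemma 2.7]{MM}. For Hamiltonians without a measure variable, the
concave-convexity of $H_\alpha$ is the subject of \cite{BM2}. Our observation is that
treating the measure as a perturbation of that case loses nothing in the constants of
\cite{BM}.

\medskip

{\bf Some remarks on well-posedness.}
\begin{itemize}
\item In \cite{BM}, well-posedness is obtained by changing the unknown and then quoting the
displacement monotone theory of \cite{BMM}. Lemma \ref{lem:change} and Theorem
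\ref{thm:main} give this same reduction, with no additional hypothesis. A reader who wishes
to quote that theory can stop there.

\item So as not to leave that step to a citation, we prove it in Subsection \ref{sub:wp}
for all $\beta,\beta_0$. From the literature we take only It\^o's formula and the
solvability of Lipschitz McKean--Vlasov equations. Our a priori estimate is the usual one
for monotone forward-backward systems \cite{PW,Ahu,MM,BMM}. Local existence comes from an
explicit Euler scheme, in the spirit of the splitting method of \cite{CCP}; a different
compactness construction is given in \cite{JM}. Controlling the lifespan by a Lipschitz
constant and then improving $W_2$ bounds to pointwise bounds are ideas from
\cite{GMMZ,BLL,BMM}. Solving for the gradient first follows \cite{MZ2}.

\item This direct proof assumes more derivatives than the two in the standing assumptions
of \cite{BM}, and we do not claim that their number is optimal. Some extra smoothness is
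necessary, however. Subsection \ref{sub:ex} exhibits twice differentiable displacement
monotone data with no classical solution in the sense of Definition \ref{def:sol}. With this
notion of solution, the last sentence of the informal statement \cite[Theorem 1.1]{BM} must
therefore be read as concerning sufficiently smooth data.
\end{itemize}

\section{Preliminaries}

Let $L^2$ be the space of square integrable $\R^d$-valued random variables on an atomless
probability space, with norm $\|\cdot\|$. The law of $X$ is $\cL_X$, and $W_2(\mu,\mu')$ is
the infimum of $\|X'-X\|$ over pairs with laws $\mu,\mu'$. For $F:\sP_2(\R^d)\to\R$, the
Wasserstein derivative $\pa_\mu F(\mu,y)$ is characterized by the fact that
$X\mapsto F(\cL_X)$ has gradient $\pa_\mu F(\cL_X,X)$. We always use its jointly continuous
version, which is unique. A function is \emph{fully $C^2$} if all its derivatives of order
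at most two, including $\pa_{y\mu}$ and $\pa_{\mu\mu}$, exist and are jointly continuous
(see \cite[Chapter 5]{CD1}). We abbreviate
\[
F[X]:=F(X,\cL_X),\qquad F[X,Y]:=F(X,\cL_X,Y).
\]

\begin{defin}[\cite{MM,BMM}]\label{def:mon}
For $X,X',Y,Y'\in L^2$ write $\xi=X'-X$ and $\eta=Y'-Y$. The function $G$ is
\emph{displacement monotone} if $\E[(\pa_xG[X']-\pa_xG[X])\cdot\xi]\ge0$ for all $X,X'$.
The Hamiltonian $H$ is \emph{displacement monotone} if, for all $X,X',Y,Y'$,
\[
\cM_H:=\E\Big[\big(\pa_pH[X',Y']-\pa_pH[X,Y]\big)\cdot\eta
-\big(\pa_xH[X',Y']-\pa_xH[X,Y]\big)\cdot\xi\Big]\ge0 .
\]
\end{defin}

The definition in \cite{BM} tests only $Y=p^1(X)$ and $Y'=p^2(X')$ with $p^1,p^2$ bounded
and continuous, so it is implied by this one.

The rest of this section is not needed for Theorem \ref{thm:main}. A derivative of
$F(x,\mu)$ is a function of $z=(x,\mu,y_1,\dots,y_j)$, where $0\le j\le2$. We set
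\begin{align*}
w(z)&:=\Big(1+|x|^2+\int|y|^2\dd\mu(y)+\sum_i|y_i|^2\Big)^{1/2},\\
\dist(z,z')&:=|x-x'|+W_2(\mu,\mu')+\sum_i|y_i-y_i'|.
\end{align*}

\begin{defin}\label{def:sol}
A function $F$ on $[t_0,T]\times\R^d\times\sP_2(\R^d)$ is \emph{regular} if $F$, $\pa_tF$
and all derivatives of order one and two in $(x,\mu)$ exist and are jointly continuous, and
the derivatives in $(x,\mu)$ are bounded by a multiple of $w$. A \emph{classical solution}
is a regular solution $V$ of \eqref{eq:master} with $\pa_{xx}V$ and $\pa_{x\mu}V$ bounded.
The equation is \emph{globally well-posed} if it has exactly one classical solution on
$[0,T]$, for every $T>0$.
\end{defin}

Let $B,B^0$ be independent Brownian motions in $\R^d$. Initial values are always square
integrable and independent of $(B,B^0)$. We write $\E_s$ for the conditional expectation
given the initial values and the noises up to time $s$. We use It\^o's formula in the
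following form \cite[Theorem 4.17]{CD2}. Let
\[
\mathrm dX_s=-b_s\dd s+\beta\dd B_s+\beta_0\dd B^0_s,\qquad
\mathrm dX^*_s=-b^*_s\dd s+\beta\dd B_s+\beta_0\dd B^0_s,
\]
with progressively measurable square integrable drifts, and let $\rho_s=\cL(X_s\,|\,B^0)$.
If $F$ is regular, then $F(s,X_s^*,\rho_s)$ is the sum of a martingale and the time integral
of
\begin{equation}\label{eq:ito}
\big(\pa_tF+\cD F-b_s^*\cdot\pa_xF\big)(s,X_s^*,\rho_s)
-\tilde\E\big[\tilde b_s\cdot\pa_\mu F(s,X_s^*,\rho_s,\tilde X_s)\big].
\end{equation}
Here $\tilde\E$ integrates over a copy $(\tilde X,\tilde b)$ of $(X,b)$ that is
conditionally independent given $B^0$. The stochastic integrals are true martingales because
the first derivatives of $F$ grow linearly.

\section{Hidden Monotonicity and Well-Posedness of master equations}

As in \cite{BM}, $|\pa_{xx}H|$ and similar symbols denote suprema of operator norms over all
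arguments. We write $\kappa$ for the infimum of the least eigenvalue of the symmetric part
of $\pa_{xp}H$.

\begin{assump}\label{as:H}
$H$ is fully $C^2$ and $\pa_{pp}H\ge c_0^{-1}I$ for some $c_0>0$. The quantities $\kappa$,
$|\pa_{pp}H|$, $|\pa_{xx}H|$, $\ell_x:=|\pa_{x\mu}H|$ and $\ell_p:=|\pa_{p\mu}H|$ are finite.
\end{assump}

\begin{assump}[not used in Theorem \ref{thm:main}]\label{as:smooth}
Each of $H$, $G$, $\pa_xH$, $\pa_pH$, $\pa_xG$ is fully $C^2$, with bounded and Lipschitz
second order derivatives.
\end{assump}

The second assumption holds, for example, if $H$ and $G$ have bounded continuous derivatives
of orders two, three and four. We first recall the change of unknown from \cite{BM}.

\begin{lem}\label{lem:change}
$V$ is a classical solution with data $(H,G)$ if and only if
\[
V_\alpha:=V+\frac\alpha2|x|^2+\frac{(\beta^2+\beta_0^2)\alpha d}{2}(T-t)
\]
is a classical solution with data $(H_\alpha,G_\alpha)$.
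\end{lem}

\begin{proof}
The values of $H_\alpha,\pa_pH_\alpha$ at $(x,\mu,\pa_xV_\alpha)$ are those of $H,\pa_pH$ at
$(x,\mu,\pa_xV)$, and $\pa_\mu V_\alpha=\pa_\mu V$. Both $-\pa_tV$ and $\cD V$ increase by
$(\beta^2+\beta_0^2)\alpha d/2$.
\end{proof}

We now state and prove the main theorem of \cite{BM}.

\begin{thm}\label{thm:main}
Let $H$ satisfy Assumption \ref{as:H}, put $L:=|\pa_{xx}H|+\ell_x+\frac{c_0}{4}\ell_p^2$,
and suppose that
\begin{equation}\label{eq:hyp}
\kappa\ge\tfrac12\ell_p+\sqrt{|\pa_{pp}H|\,L}.
\end{equation}
Then $H_\alpha$ is displacement monotone for every $\alpha\in[\alpha_-,\alpha_+]$, where
\[
\alpha_\pm:=\frac{\kappa-\frac12\ell_p\pm
\sqrt{(\kappa-\frac12\ell_p)^2-|\pa_{pp}H|\,L}}{|\pa_{pp}H|}.
\]
\end{thm}

\begin{proof}
By \eqref{eq:hyp}, $\alpha_\pm$ are real and nonnegative. They are the roots of
\[
q(\alpha):=|\pa_{pp}H|\alpha^2-(2\kappa-\ell_p)\alpha+L.
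\]
Let $\alpha\ge0$. With the notation of Definition \ref{def:mon}, put $\mu=\cL_X$,
$\mu'=\cL_{X'}$ and
\[
\zeta=(X,Y-\alpha X),\qquad u=(0,\eta),\qquad v=(\xi,-\alpha\xi).
\]
Regard $\nabla H=(\pa_xH,\pa_pH)$ as a function of a point of $\R^{2d}$ and a measure. Since
$\pa_pH_\alpha\cdot\eta-\pa_xH_\alpha\cdot\xi=\nabla H\cdot(u-v)$, the integrand of
$\cM_{H_\alpha}$ is
\[
\big[\nabla H(\zeta+u+v,\mu')-\nabla H(\zeta,\mu')\big]\cdot(u-v)
+\big[\nabla H(\zeta,\mu')-\nabla H(\zeta,\mu)\big]\cdot(u-v).
\]
By the mean value theorem, the first term is $S(u+v)\cdot(u-v)$, where $S$ is the Hessian of
$H(\cdot,\mu')$ at some point of $\R^{2d}$. As $S$ is symmetric, this equals
\[
Su\cdot u-Sv\cdot v\ \ge\ c_0^{-1}|\eta|^2
-\big(|\pa_{xx}H|-2\alpha\kappa+\alpha^2|\pa_{pp}H|\big)|\xi|^2 .
\]
The functions $\pa_xH$ and $\pa_pH$ are Lipschitz in the measure with constants $\ell_x$ and
$\ell_p$, and $W_2(\mu,\mu')\le\|\xi\|$. Since $u-v=(-\xi,\eta+\alpha\xi)$, the second term
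is at least
\[
-\|\xi\|\big((\ell_x+\alpha\ell_p)|\xi|+\ell_p|\eta|\big).
\]
Both lower bounds are integrable. Adding their expectations, and using $\E|\xi|\le\|\xi\|$
and $\E|\eta|\le\|\eta\|$, we get
\begin{equation}\label{eq:key}
\cM_{H_\alpha}\ \ge\ \frac1{c_0}\Big(\|\eta\|-\frac{c_0\ell_p}{2}\|\xi\|\Big)^2
-q(\alpha)\|\xi\|^2 .
\end{equation}
This is nonnegative for $\alpha\in[\alpha_-,\alpha_+]$.
\end{proof}

\begin{rmk}
The proof uses $\ell_x,\ell_p$ only as $W_2$-Lipschitz constants, so $H$ need not be
differentiable in $\mu$. Moreover, \eqref{eq:key} holds for every $\alpha\ge0$, whether or
not \eqref{eq:hyp} is satisfied. Taking $\alpha=0$, we find $C=C(H)$ such that
\begin{equation}\label{eq:coercive}
\cM_H\ge\frac1{2c_0}\|\eta\|^2-C\|\xi\|^2 .
\end{equation}
\end{rmk}

\begin{thm}\label{thm:wp}
In the setting of Theorem \ref{thm:main}, let Assumption \ref{as:smooth} hold and let
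$G_\alpha$ be displacement monotone for some $\alpha\in[\alpha_-,\alpha_+]$. Then
\eqref{eq:master} is globally well-posed for all $\beta,\beta_0\in\R$.
\end{thm}

\begin{proof}[Proof of Corollary \ref{cor:reg}]
Adding $\lambda\,x\cdot p$ to $H$ raises $\kappa$ by $\lambda$ and leaves the other
constants of Theorem \ref{thm:main} unchanged. For large $\lambda$, therefore,
\eqref{eq:hyp} holds and $\alpha_+\ge|\pa_{xx}G|+|\pa_{x\mu}G|$. The latter sum is a
Lipschitz constant for $X\mapsto\pa_xG[X]$, so $G_{\alpha_+}$ is displacement monotone and
Theorem \ref{thm:wp} applies.
\end{proof}

\subsection{A direct proof of well-posedness for sufficiently smooth data}\label{sub:wp}

Assumptions \ref{as:H} and \ref{as:smooth} together are preserved by \eqref{eq:transf}. By
Lemma \ref{lem:change} and Theorem \ref{thm:main}, we may thus suppose in this subsection
that \emph{$H$ and $G$ satisfy both assumptions and are themselves displacement monotone}.

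To a vector field $U=U(t,x,\mu)$ we associate
\begin{equation}\label{eq:bgf}
b:=\pa_pH(x,\mu,U),\qquad g:=-\pa_xH(x,\mu,U),\qquad f:=b\cdot U-H(x,\mu,U),
\end{equation}
and the operator
\[
\cA F:=\cD F-b\cdot\pa_xF-\int b(t,y,\mu)\cdot\pa_\mu F(t,x,\mu,y)\dd\mu(y),
\]
which acts on vector fields componentwise. The master equation says that $\pa_tV+\cA V+f=0$
with $U=\pa_xV$. A \emph{characteristic} of $U$ is a solution of
\[
\mathrm dX_s=-b(s,X_s,\rho_s)\dd s+\beta\dd B_s+\beta_0\dd B_s^0,\qquad
\rho_s=\cL(X_s\,|\,B^0).
\]
If $U$ is continuous and uniformly Lipschitz in $(x,\mu)$, Picard iteration gives a unique
characteristic from each initial time and value \cite[Section 2.1]{CD2}. Two continuous
functions that agree almost surely along all characteristics are equal, because laws of full
support are dense.

\begin{lem}\label{lem:char}
Let $U$ be continuous, with bounded continuous $\pa_xU$ and $\pa_\mu U$. Let $V$ be a
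regular solution of $\pa_tV+\cA V+f=0$ with any final value $V(T)=G$. Along a characteristic
of $U$,
\begin{align}
V(t,X_t,\rho_t)&=\E_t\Big[G(X_T,\rho_T)+\int_t^Tf\dd s\Big],\label{eq:V}\\
\pa_xV(t,X_t,\rho_t)&=\E_t\Big[\pa_xG(X_T,\rho_T)
+\int_t^T\big(g+(\pa_xb)^\top(U-\pa_xV)\big)\dd s\Big],\label{eq:DV}
\end{align}
where the integrands are evaluated at $(s,X_s,\rho_s)$.
\end{lem}

\begin{proof}
Apply \eqref{eq:ito} with $X^*=X+e$, $e\in\R^d$. Omitting the time and measure arguments,
\[
V(X_t+e)=\E_t\Big[G(X_T+e)+\int_t^T\Big(f(X_s+e)
-\big(b(X_s+e)-b(X_s)\big)\cdot\pa_xV(X_s+e)\Big)\dd s\Big].
\]
The case $e=0$ is \eqref{eq:V}. Since $\pa_xf=g+(\pa_xb)^\top U$, differentiating at $e=0$
gives \eqref{eq:DV}. This is legitimate because the difference quotients are dominated by a
multiple of $w(X_s,\rho_s)$.
\end{proof}

Let $\Lip(U)$ denote the Lipschitz constant of $X\mapsto U[X]$ on $L^2$. The next lemma is
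the only place where monotonicity is used.

\begin{lem}\label{lem:apriori}
There is $K=K(H,G,T)$ such that, for any $t\in[0,T)$, there is at most one classical
solution on $[t,T]$, and it satisfies $\Lip(\pa_xV(t))\le K$.
\end{lem}

\begin{proof}
Let $V,V'$ be classical solutions, and let $X,X'$ be characteristics of $\pa_xV,\pa_xV'$
starting at time $t$. By \eqref{eq:DV}, the process $Y_s=\pa_xV(s,X_s,\rho_s)$ is a square
integrable martingale plus $\int_t^s\pa_xH(X_r,\rho_r,Y_r)\dd r$. The same holds for $Y'$.

Put $\xi=X'-X$, $\eta=Y'-Y$ and $J(s)=\E[\xi_s\cdot\eta_s]$. The noises cancel in $\xi$, so
$-\dot J(s)$ is the expectation of $\cM_H$, computed for $(X_s,X_s',Y_s,Y_s')$ conditionally
on $B^0$. Hence $\dot J\le0$. Also $J(T)\ge0$ by the monotonicity of $G$, so $J\ge0$.
Integrating \eqref{eq:coercive} therefore gives
\[
\int_t^s\|\eta_r\|^2\dd r\le2c_0J(t)+C\int_t^s\|\xi_r\|^2\dd r .
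\]
Since $\nabla H$ and $\pa_xG$ are Lipschitz and $\E W_2(\rho_r,\rho_r')^2\le\|\xi_r\|^2$,
the equations for $X$ and $Y$ give
\[
\|\xi_s\|^2\le2\|\xi_t\|^2+C\!\int_t^s\!\big(\|\xi_r\|^2+\|\eta_r\|^2\big)\dd r,\qquad
\|\eta_t\|^2\le C\|\xi_T\|^2+C\!\int_t^T\!\big(\|\xi_r\|^2+\|\eta_r\|^2\big)\dd r .
\]
These three inequalities and Gr\"onwall's lemma yield
\[
\sup_s\|\xi_s\|^2+\int_t^T\|\eta_r\|^2\dd r+\|\eta_t\|^2
\le C\big(\|\xi_t\|^2+J(t)\big)\le C\big(\|\xi_t\|^2+\|\xi_t\|\|\eta_t\|\big),
\]
with $C=C(H,G,T)$. Thus $\|\eta_t\|\le K\|\xi_t\|$, which for $V'=V$ is the Lipschitz bound.
If $X_t'=X_t$, then $\xi=\eta=0$, and \eqref{eq:V} shows that $V(t)=V'(t)$. The same applies
at every later initial time.
\end{proof}

It remains to construct solutions for a time that depends only on $\Lip(\pa_xG)$ and $H$.
For $k=1,2$, let $N_k(F)$ be the largest supremum norm of a scalar entry of a $k$-th order
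derivative of $F(x,\mu)$. Let $N_3(F)$ be the largest Lipschitz constant, for $\dist$, of an
entry of a second order derivative. Define $N_k^w(F)$ in the same way, dividing values by
$w(z)$ and difference quotients by $w(z)+w(z')$. We call $G$ \emph{admissible} if
$N_k(\pa_xG)$ and $N_k^w(G)$ are finite for $k=1,2,3$. Assumption \ref{as:smooth} implies
this.

\begin{prop}\label{prop:local}
For each $K$ there is $\tau=\tau(K,H)>0$ with the following property. For every admissible
final datum $G$ with $\Lip(\pa_xG)\le K$, monotone or not, there is a classical solution on
$[T-\tau,T]$, and each $V(t)$ is admissible.
\end{prop}

\begin{proof}
Divide an interval of length $\tau\le1$, to be chosen, into equal steps of length $h$. Start
from $U^0=\pa_xG$ and $V^0=G$. Given $U^n$, define $b,g,f$ from it by \eqref{eq:bgf}, and
set
\[
U^{n+1}=(PU^n)\circ\Phi+hg,\qquad V^{n+1}=(PV^n)\circ\Phi+hf .
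\]
Here $\Phi$ is a step of the drift and $P$ is a step of the noise:
\begin{gather*}
\Phi(x,\mu,y_1,\dots)=\big(\phi(x),\phi_\sharp\mu,\phi(y_1),\dots\big),\qquad
\phi=\mathrm{id}-hb(\cdot,\mu),\\
PF(x,\mu)=\E F\big(x+\beta B_h+\beta_0B_h^0,\ \cL(X+\beta B_h+\beta_0B^0_h\,|\,B^0)\big),
\qquad\cL_X=\mu .
\end{gather*}
For any derivative $D$ we have $DPF(z)=\E\,DF(z_h)$. The point $z_h$ is obtained by moving
$x$ and $\mu$ as above, and each $y_i$ by $\beta_0B_h^0$ plus its own independent copy of
$\beta B_h$. Clearly $\dist(z_h,z_h')\le\dist(z,z')$ and $\E w(z_h)^2\le w(z)^2+Ch$. Hence
$P$ does not increase suprema of derivatives or Lipschitz constants, and
$N_k^w(PF)\le(1+Ch)N_k^w(F)$. By Jensen's inequality and conditioning on $B^0$, also
$\Lip(PF)\le\Lip(F)$.

\smallskip
\emph{Step 1: the lifespan.}
Let $A_n=\Lip(U^n)$. Then $\Lip(b),\Lip(g)\le C_H(1+A_n)$, where $C_H\ge1$ depends only on
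$H$. Since $(F\circ\Phi)[X]=F\big[X-hb[X]\big]$, we get
\[
A_{n+1}\le A_n+C_Hh(1+A_n)^2 .
\]
Choose $\tau=C_H^{-1}(K+2)^{-2}$. By induction, $A_n\le K+nh/\tau\le K+1$.

From now on $C$ may depend on all the data, but not on $h$ or $n$. Each remaining quantity
$a_n$ will satisfy a \emph{linear} inequality
\begin{equation}\label{eq:lin}
a_{n+1}\le(1+Ch)a_n+Ch,
\end{equation}
and so will be bounded for $nh\le\tau$, with no further restriction on $\tau$.

\smallskip
\emph{Step 2: first derivatives of $U^n$.}
Take $X,X'$ equal to $x,x'$ on an event of probability $\varepsilon$, and equal to each
other, with conditional law $\mu$, off it. Letting $\varepsilon\to0$ in the definition of
$A_n$ gives $|U^n(x',\mu)-U^n(x,\mu)|\le A_n|x'-x|$. Thus $\pa_xU^n$ and $\pa_xb$ are
bounded.

Next let $a_n$ be the $W_2$-Lipschitz constant of $U^n(x,\cdot)$, uniform in $x$. Replacing
$\mu$ by $\mu'$ changes $\phi(x)$ and $hg$ by at most $Ch(1+a_n)W_2(\mu,\mu')$. By Step 1,
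it moves $\phi_\sharp\mu$ by at most $(1+Ch)W_2(\mu,\mu')$. So \eqref{eq:lin} holds. In
particular, $F=PU^n$ satisfies
\begin{equation}\label{eq:avg}
\int|\pa_\mu F(x,\mu,y)|\dd\mu(y)\le C\qquad\text{for all }x,\mu.
\end{equation}
Denote composition with $\Phi$ by a bar, and omit the argument $\mu$ of $b$. The chain rule
reads
\begin{equation}\label{eq:chain}
\begin{aligned}
\pa_x\overline F&=\overline{\pa_xF}\,\big(I-h\pa_xb(x)\big),\\
\pa_\mu\overline F(y)&=\overline{\pa_\mu F}(y)\big(I-h\pa_xb(y)\big)
-h\,\overline{\pa_xF}\,\pa_\mu b(x,y)
-h\int\overline{\pa_\mu F}(y')\,\pa_\mu b(y',y)\dd\mu(y').
\end{aligned}
\end{equation}
Now take $a_n=\sup|\pa_\mu U^n|$. Then $|\pa_\mu b|,|\pa_\mu g|\le C(1+a_n)$, and
\eqref{eq:avg} and \eqref{eq:chain} give \eqref{eq:lin}. Hence $N_1(U^n)\le C$ and
$\dist(\Phi z,\Phi z')\le(1+Ch)\dist(z,z')$.

\smallskip
\emph{Step 3: second derivatives of $U^n$.}
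Differentiate \eqref{eq:chain} once more. (Differentiating the measure $\mathrm d\mu(y')$
produces the $y'$-derivative of the integrand.) For $D$ of order two, we obtain
$D\overline F=\overline{DF}+hR$, where $R$ is a finite sum of terms of the following kind.
Each is a product, possibly integrated against $\mu$, of a nonnegative power of $h$, one
barred derivative of $F$ and some derivatives of $b$. Exactly one of these derivatives has
order two, and the others have order one.

First derivatives are Lipschitz with constant $CN_2$, and integration against $\mu$ at most
doubles a Lipschitz constant. Consequently
\begin{equation}\label{eq:N}
\begin{aligned}
N_2(\overline F)&\le(1+Ch)N_2(F)+Ch\,N_1(F)N_2(b),\\
N_3(\overline F)&\le(1+Ch)N_3(F)
+Ch\big(N_2(F)N_2(b)+N_1(F)N_2(b)^2+N_1(F)N_3(b)\big).
\end{aligned}
\end{equation}
By Assumption \ref{as:smooth}, $N_k(b)+N_k(g)\le C(1+N_k(U^n))$ as soon as $N_j(U^n)$ is
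bounded for $j<k$. So \eqref{eq:lin} holds first for $N_2(U^n)$ and then for $N_3(U^n)$.

\smallskip
\emph{Step 4: bounds for $V^n$.}
Apply \eqref{eq:ito} on $[0,h]$ with $\cL_{X_0}=\mu$, $X_0^*=x$ and the frozen drifts
$b_s=b(X_0,\mu)$, $b_s^*=b(x,\mu)$. This gives
\begin{equation}\label{eq:consistent}
\begin{aligned}
(\overline{PF}-F)(x,\mu)=\int_0^h\E\Big[&\big(\cD F-b(x,\mu)\cdot\pa_xF\big)(X_s^*,\rho_s)\\
&-\tilde\E\big[b(\tilde X_0,\mu)\cdot\pa_\mu F(X_s^*,\rho_s,\tilde X_s)\big]\Big]\dd s .
\end{aligned}
\end{equation}
With $F=U^n$, we deduce \eqref{eq:lin} for $a_n=|U^n(0,\delta_0)|$. Hence
$|U^n|+|b|+|g|\le Cw$. It follows that $\overline w\le(1+Ch)w$, that $|f|\le Cw^2$, and that
$N_k^w(f)\le C$ for $k=1,2,3$.

Now \eqref{eq:chain} gives $N_1^w(\overline F)\le(1+Ch)N_1^w(F)$. Each term of $R$ contains
only one derivative of $F$. So \eqref{eq:N} also holds with $N_k^w$ in place of $N_k$ on $F$
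and $\overline F$, the weights in the integrated variables being handled by the
Cauchy--Schwarz inequality. Thus $a_n=\sum_{k=1}^3N_k^w(V^n)$ satisfies \eqref{eq:lin}.

\smallskip
\emph{Step 5: passage to the limit.}
For $F=U^n$ or $V^n$, and $D$ of order one or two, we have proved that
\[
|DF|\le Cw,\qquad
|DF(z)-DF(z')|\le C\big(w(z)+w(z')\big)\min\{1,\dist(z,z')\}.
\]
By \eqref{eq:consistent}, $|U^{n+1}-U^n|+|V^{n+1}-V^n|\le Chw^2$. By dominated convergence
in the same formula, at each fixed $(x,\mu)$ and uniformly in $n$,
\begin{equation}\label{eq:incr}
U^{n+1}-U^n=h(\cA U^n+g)+o(h),\qquad V^{n+1}-V^n=h(\cA V^n+f)+o(h).
\end{equation}
Place $(U^n,V^n)$ at time $T-nh$ and interpolate linearly. These functions are uniformly
bounded and equi-Lipschitz on bounded subsets of a separable space. A subsequence therefore
converges pointwise, as $h\to0$, to a continuous pair $(U,V)$.

Under the bounds just stated, pointwise convergence of functions of $(x,\mu)$ implies
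pointwise convergence of their first and second derivatives. Indeed, the derivatives are
precompact for pointwise convergence by the same argument. The fundamental theorem of
calculus along segments of $\R^d$ and $L^2$ identifies each limit point as the corresponding
derivative of the limit. Thus $U(t),V(t)$ inherit the bounds on $N_k$ and $N_k^w$.
Applying the same observation to $U(t_j),V(t_j)$ with $t_j\to t$ shows that their
derivatives are continuous in time, hence jointly continuous.

Summing \eqref{eq:incr} and using dominated convergence, we obtain
\[
U(t)=\pa_xG+\int_t^T(\cA U+g)\dd s,\qquad V(t)=G+\int_t^T(\cA V+f)\dd s,
\]
where $\cA,g,f$ are now associated with $U$. The integrands are continuous, so $U$ and $V$
are regular.

Along a characteristic of $U$, \eqref{eq:ito} gives
$U(t,X_t,\rho_t)=\E_t[\pa_xG(X_T,\rho_T)+\int_t^Tg\dd s]$. Subtracting \eqref{eq:DV}, we see
that the bounded function $\delta(t)=\E|(U-\pa_xV)(t,X_t,\rho_t)|$ satisfies
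$\delta(t)\le C\int_t^T\delta(s)\dd s$, and so vanishes. Hence $U=\pa_xV$, and $V$ is a
classical solution with admissible values.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
Uniqueness is contained in Lemma \ref{lem:apriori}. Take $K\ge\Lip(\pa_xG)$ as in that
lemma, and $\tau=\tau(K,H)$ as in Proposition \ref{prop:local}. The proposition gives a
solution on $[T-\tau,T]$. Suppose a classical solution exists on $[t,T]$, $t>0$, with $V(t)$
admissible. Then $\Lip(\pa_xV(t))\le K$ by the lemma, so the proposition with final datum
$V(t)$ extends it to $[t-\tau,T]$. The time derivatives match at $t$ because of the
equation. Finitely many such steps cover $[0,T]$.
\end{proof}

\subsection{An example involving twice differentiable data}\label{sub:ex}

Let $d=1$, $\beta=0$, $\beta_0=1$, and
\[
H=\tfrac12p^2,\qquad G(x,\mu)=\int\psi(x-y)\dd\mu(y),\qquad
\psi''(r)=\min\{|r|,1\},\quad\psi(0)=\psi'(0)=0 .
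\]
These data are fully $C^2$ with bounded Lipschitz second derivatives. They satisfy the
standing assumptions of \cite{BM}, and \eqref{eq:hyp} holds with $\alpha_\pm=0$. Moreover,
$G$ is displacement monotone. Indeed, $\psi'$ is odd and nondecreasing, so with tildes
denoting an independent copy,
\[
\E\big[(\pa_xG[X']-\pa_xG[X])\,\xi\big]
=\tfrac12\E\big[\big(\psi'(X'-\tilde X')-\psi'(X-\tilde X)\big)(\xi-\tilde\xi)\big]\ge0 .
\]

\begin{prop}
For these data there is no classical solution, in the sense of Definition \ref{def:sol}, on
any interval $[t,T]$ with $\theta:=T-t>0$.
\end{prop}

\begin{proof}
Suppose $V$ is one. Lemma \ref{lem:char} applies with $U=\pa_xV$, since its proof uses no
further smoothness of $G$. The characteristic starting from
$\mu_y=\frac12(\delta_0+\delta_y)$ consists of two paths $X^-,X^+$ adapted to $B^0$, issued
from $0$ and $y$. Let $Z=X^+-X^-$. By \eqref{eq:DV}, their momenta are
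$\pm\frac12\E_s\psi'(Z_T)$, so $\dot Z_s=-\E_s\psi'(Z_T)$.

Define $r$ by $r+\theta\psi'(r)=y$, and let $m_s=\E_s\psi'(Z_T)-\psi'(r)$. Then $m$ is a
martingale and $Z_T-r=-\int_t^Tm_s\dd s$. Since $\psi'$ is nondecreasing,
\[
0\le\E\big[(Z_T-r)\,m_T\big]=-\int_t^T\E m_s^2\dd s .
\]
Hence $Z_T=r$, and \eqref{eq:V} gives
\[
V(t,0,\mu_y)=\frac12\psi(r)+\frac\theta8\psi'(r)^2,\qquad
\frac{\mathrm d}{\mathrm dy}V(t,0,\mu_y)
=\frac{\psi'(r)}{4}\Big(1+\frac1{1+\theta\psi''(r)}\Big).
\]
The map $y\mapsto r$ is a $C^1$ diffeomorphism, and the last expression has a corner at
$r=1$. But $y\mapsto V(t,0,\mu_y)$ is $C^2$ when $V(t,0,\cdot)$ is fully $C^2$, a
contradiction.
\end{proof}

\begin{rmk}
The obstruction concerns the individual derivatives that make up $\cD V$. The example does
not exclude a weaker notion of solution, in which only their sum has to make sense.
\end{rmk}

\begin{thebibliography}{GMMZ22}

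\bibitem[Ahu16]{Ahu} S.~Ahuja, \emph{Wellposedness of mean field games with common noise
under a weak monotonicity condition}, SIAM J. Control Optim. 54 (2016).

\bibitem[BM24a]{BM} M.~Bansil and A.~R. M\'esz\'aros, \emph{Hidden monotonicity and
canonical transformations for mean field games and master equations}, arXiv:2403.05426.

\bibitem[BM24b]{BM2} M.~Bansil and A.~R. M\'esz\'aros, \emph{On classical solutions and
canonical transformations for Hamilton--Jacobi--Bellman equations}, arXiv:2403.05412.

\bibitem[BMM23]{BMM} M.~Bansil, A.~R. M\'esz\'aros and C.~Mou, \emph{Global well-posedness
of displacement monotone degenerate mean field games master equations}, arXiv:2308.16167.

\bibitem[BLL23]{BLL} C.~Bertucci, J.-M. Lasry and P.-L. Lions, \emph{On Lipschitz solutions
of mean field games master equations}, arXiv:2302.05218.

\bibitem[CCP20]{CCP} P.~Cardaliaguet, M.~Cirant and A.~Porretta, \emph{Splitting methods and
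short time existence for the master equations in mean field games}, arXiv:2001.10406.

\bibitem[CDLL19]{CDLL} P.~Cardaliaguet, F.~Delarue, J.-M. Lasry and P.-L. Lions, \emph{The
master equation and the convergence problem in mean field games}, Annals of Mathematics
Studies 201, Princeton University Press, 2019.

\bibitem[CD18a]{CD1} R.~Carmona and F.~Delarue, \emph{Probabilistic theory of mean field
games with applications I}, Springer, 2018.

\bibitem[CD18b]{CD2} R.~Carmona and F.~Delarue, \emph{Probabilistic theory of mean field
games with applications II}, Springer, 2018.

\bibitem[CDLM26]{CDLM} E.~Continelli, N.~De Bernardi, H.~J. Lam and A.~R. M\'esz\'aros,
\emph{On monotonicity in mean field games induced by discount factor transformations},
arXiv:2611.13939.

\bibitem[GMMZ22]{GMMZ} W.~Gangbo, A.~R. M\'esz\'aros, C.~Mou and J.~Zhang, \emph{Mean field
games master equations with nonseparable Hamiltonians and displacement monotonicity}, Ann.
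Probab. 50 (2022).

\bibitem[HMC06]{HMC} M.~Huang, R.~P. Malham\'e and P.~E. Caines, \emph{Large population
stochastic dynamic games: closed-loop McKean--Vlasov systems and the Nash certainty
equivalence principle}, Commun. Inf. Syst. 6 (2006).

\bibitem[JM26]{JM} J.~Jackson and A.~R. M\'esz\'aros, \emph{Unconditional well-posedness of
the master equation for monotone mean field games of controls}, arXiv:2601.22845.

\bibitem[LL07]{LL} J.-M. Lasry and P.-L. Lions, \emph{Mean field games}, Jpn. J. Math. 2
(2007).

\bibitem[MM21]{MM} A.~R. M\'esz\'aros and C.~Mou, \emph{Mean field games systems under
displacement monotonicity}, arXiv:2109.06687.

\bibitem[MZ22a]{MZ1} C.~Mou and J.~Zhang, \emph{Mean field games of controls: propagation of
monotonicities}, arXiv:2205.13403.

\bibitem[MZ22b]{MZ2} C.~Mou and J.~Zhang, \emph{Mean field game master equations with
anti-monotonicity conditions}, arXiv:2201.10762.

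\bibitem[PW99]{PW} S.~Peng and Z.~Wu, \emph{Fully coupled forward-backward stochastic
differential equations and applications to optimal control}, SIAM J. Control Optim. 37
(1999).

\bibitem[Roc70]{Roc} R.~T. Rockafellar, \emph{Monotone operators associated with
saddle-functions and minimax problems}, Proc. Sympos. Pure Math. 18, Part 1, Amer. Math.
Soc., 1970.

\end{thebibliography}

\end{document}
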